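\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\UConf}{UConf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rad}{rad}
\def\id{\mathrm{id}}
\def\pt{\mathrm{pt}}
\def\R{\mathbb{R}}
\def\bO{\mathbf{0}}
\def\bI{\mathbf{1}}
\def\bc{\mathbf{c}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\sD{\mathsf{D}}
\def\sW{\mathsf{W}}
\def\vP{\vec{P}}
\def\vI{\vec{I}}
\def\vS{\vec{S}}
\def\vO{\vec{\Omega}}
\def\vSig{\vec{\Sigma}}
\def\eps{\varepsilon}

\begin{document}

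\title{Configuration spaces and directed loops on James constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paliga and Ziemia\'nski identified the directed loop space of the final precubical set, which is the James construction on the directed circle, with the space of finite subsets of the plane. We determine the directed loop space of the James construction on every well-pointed directed space $Y$: it is the free $E_2$--algebra on the $E_1$--algebra of directed loops on $Y$. The analogous statement holds for little cubes of any dimension. We also prove a directed form of the May--Segal approximation theorem, which requires neither connectivity nor group completion. In particular, the total configuration space of $\R^d$ is homotopy equivalent to a space of directed self-maps of $S^d$. For $d=2$ this supplies an interpretation that Paliga and Ziemia\'nski left open.
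\end{abstract}

\maketitle

\section{Introduction}

In a directed space, or d-space \cite{Grandis}, only certain paths may be travelled. The basic examples are realizations of precubical sets, whose directed paths describe the runs of concurrent programs. Directed paths can seldom be reversed. Hence the space $\vO Y$ of directed loops on a pointed d-space $Y$ is an $E_1$--algebra that need not be group-like, and no path fibration is available to compute it.

Let $Z$ be the final precubical set, and write $\UConf(n,M)$ for the space of $n$--element subsets of $M$. Paliga and Ziemia\'nski \cite[Theorem 1.1]{PZ} proved that
\begin{equation}\label{e:PZ}
	\vP(Z)_\bO^\bI=\vO|Z|\simeq\coprod_{n\geq0}\UConf(n,\R^2).
\end{equation}
They also noticed that $|Z|$ is the James construction \cite{James} on a circle. Thus (\ref{e:PZ}) gives the value of the functor $Y\mapsto\vO J(Y)$ at the directed circle $\vS^1$. We compute this functor in general, together with its multiplicative structure and its analogues in all dimensions.

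Let $\cD_d$ be the little $d$--cubes operad and $\sD_d$ its monad on unpointed spaces. By \emph{the free $E_{d+1}$--algebra} on a $\cD_1$--algebra $G$ we mean, as usual, the bar construction $B(\sD_{d+1},\sD_1,G)$. Let $\cD_d[Y]$ be the d-space of configurations of little cubes with labels in $Y$. We assume that $Y$ is well-pointed (Definition \ref{d:WP}). This holds for every precubical set with a base vertex, and it can always be arranged by attaching a whisker (Corollary \ref{c:Whisker}). Our first result is

\begin{thm}\label{t:Main}
	For every well-pointed d-space $Y$ and every $d\geq1$, the natural maps of algebras
	\[
		B(\sD_2,\sD_1,\vO Y)\longrightarrow\vO J(Y),
		\qquad
		B(\sD_{d+1},\sD_1,\vO Y)\longrightarrow\vO\cD_d[Y]
	\]
	are homotopy equivalences.
\end{thm}

For $Y=\vS^1$ it says that $\vP(Z)_\bO^\bI$ is the free $E_2$--algebra on a point, which implies (\ref{e:PZ}).

If $Y$ is a suspension, then the answer is an ordinary labelled configuration space, and directed loops can be iterated. Let $C(M;Y)$ be the space of finite subsets of $M$ with labels in $Y$. In Definition \ref{d:Dir} we introduce the subspace $\vO^dC(M;S^d\wedge X)$ of directed $d$--fold loops. The condition on the sphere coordinate $f$ of a label is that any two nearby parameters $t\neq t'$ differ in some coordinate whose order is not reversed by $f$. For $d=1$ this means that $f$ is increasing, and one obtains, up to homotopy equivalence, the usual directed loop space of $C(M;\vSig X)$, where $\vSig X=\vS^1\wedge X$.

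\begin{thm}\label{t:Approx}
	For every metrizable space $M$, every well-pointed d-space $X$ and every $d\geq1$ there is a homotopy equivalence
	\[
		\vO^dC(M;S^d\wedge X)\simeq C(\R^d\times M;X).
	\]
	In particular,
	\[
		\vO C(\R^{d-1};\vS^1)\simeq\coprod_{n\geq0}\UConf(n,\R^d)\simeq\vO^dS^d.
	\]
\end{thm}

The space $X$ need not be connected, and $M$ need not be a manifold. The case $d=1$, $M=\R$, $X=S^0$ gives (\ref{e:PZ}) once more. Our proofs do not use (\ref{e:PZ}).

For ordinary loops, May \cite{May} and Segal \cite{Segal} compared $C(\R^d;X)$ with $\Omega^d\Sigma^dX$; the comparison map is a weak equivalence for connected $X$, but in general only a group completion. When $Y$ is connected and all its paths are directed, Theorem \ref{t:Main} is, up to weak equivalence, a consequence of that theory. Apart from \cite{PZ}, the closest directed result is due to Weber and Ziemia\'nski \cite{WZ}. Under technical assumptions, they prove that $J(X)\to\vO\vSig X$ is a weak equivalence for connected $X$, and they leave the disconnected case aside. Our equivalence in Theorem \ref{t:Approx} extends their idea of adding a linear term to a loop and recording where it crosses the equator. Configurations with a restriction on each time slice, which we use below, occur in the work of Dobrinskaya on ordinary loops on polyhedral products \cite{Dob}, of Meshulam and Raussen on directed paths in pattern spaces \cite{MR}, and of Klang, Kupers and Miller on the May--Milgram filtration \cite{KKM}.

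\subsection*{Guide to the argument}
The proof of (\ref{e:PZ}) in \cite{PZ} relies on cube chains, which a general d-space does not have. Instead, we regard a loop of labelled configurations as a collection of particles that appear, move and disappear. These form an \'etale space over the parameter cube (Section \ref{s:Particles}). There may be infinitely many trajectories, and they need not have limits at their ends, but the particles whose labels stay away from the base point form a compact set.

In Section \ref{s:Tangles} we cover this compact set by a tangle, that is, by finitely many closed pieces of trajectories. A single tangle cannot in general be chosen continuously. However, a weighted chain of nested tangles can, and such a chain is a point of a bar construction $B(\sW,\sD_1,\vO Y)$. This yields an explicit homotopy inverse of the evaluation map. It remains to straighten the trajectories.

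In Section \ref{s:Approx} we assign to a directed $d$--fold loop the particles that satisfy $f+t=0$. They are isolated and stable under perturbation, and the whole loop can be concentrated near them.

\begin{proof}[Proof of \ref{t:Main}]
	Take $\cK=\cD_d$ in Section \ref{s:Tangles}. The natural map (\ref{e:Nat}) is the composition of homotopy equivalences
	\[
		B(\sD_{d+1},\sD_1,\vO Y)
		\xrightarrow[\simeq]{\text{Prop.\ \ref{p:Straight}}}
		B(\sW,\sD_1,\vO Y)
		\xrightarrow[\simeq]{\text{Prop.\ \ref{p:Eval}}}
		\vO\cD_d[Y].
	\]
	For $d=1$ we compose it with the map of algebras $\vO\cD_1[Y]\to\vO J(Y)$, which is a homotopy equivalence by Lemma \ref{l:James}.
\end{proof}

\begin{proof}[Proof of \ref{t:Approx}]
	Apply Proposition \ref{p:Approx} to the system of all finite subsets of $M$, and identify $(0,1)^d$ with $\R^d$. For the first of the special cases use also (\ref{e:OneFold}).
\end{proof}

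The last section contains the following applications.
\begin{enumerate}
\item We describe the execution spaces of James constructions on precubical sets.
\item We show that the map $\vP(Z)_\bO^\bI\to\Omega^2S^2$ considered in \cite{PZ} is a homotopy equivalence onto the space of directed self-maps of $S^2$.
\item We compute the execution spaces of all skeleta of $Z$.
\item We prove the directed James theorem without a connectivity assumption.
\item We extend Theorem \ref{t:Main} to arbitrary pointed d-spaces.
\end{enumerate}

\section{Directed spaces and configurations}

\subsection*{Directed spaces}
We work with compactly generated weak Hausdorff spaces, so continuity can be tested on maps from compact Hausdorff spaces. We write $I=[0,1]$. The word ``increasing'' is used in the weak sense, $|\cdot|$ is the maximum norm on $\R^d$, and products of metric spaces carry the maximum metric.

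\emph{A d-space} is a space with a set of paths, the \emph{d-paths}, which contains the constant paths and is closed under concatenation and under precomposition with increasing maps $I\to I$. By compactness of $I$, being a d-path is a local condition. \emph{A d-map} is a map that preserves d-paths. In a product, d-paths are defined coordinatewise; in a quotient, they are finite concatenations of images of d-paths. The d-paths of $\vI$ are the increasing ones, and $\vS^1=\vI/\{0,1\}$.

We call a pointed d-map \emph{a d-equivalence} if it is invertible up to homotopies that consist of pointed d-maps. Such a map induces a homotopy equivalence on $\vO$.

\begin{df}\label{d:WP}
	A pointed d-space $Y$ is \emph{well-pointed} if there are a map $u:Y\to I$ with $u^{-1}(0)=\{*\}$ and a homotopy of pointed d-maps $h_\lambda:Y\to Y$, $\lambda\in I$, such that $h_0=\id$ and $h_1(y)=*$ whenever $u(y)<1$.
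\end{df}

\begin{exa}\label{x:WP}
	A well-pointed space is a well-pointed d-space if all its paths are declared directed, and also if only the constant ones are.

	The realization of a precubical set is well-pointed at any vertex. As in \cite[Section 3]{WZ}, choose an increasing map $\varphi:I\to I$ equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$, and let $h_\lambda$ apply $(1-\lambda)\id+\lambda\varphi$ to all coordinates. On each cube put $u(x)=\min(1,3\dist(x,V))$, where $V$ is the set of corners that represent the base vertex (and $u=1$ if $V=\emptyset$).
\end{exa}

\subsection*{Configuration systems}
\begin{df}
	\emph{A configuration system} $\cK$ on a metric space $M$ is a non-empty family of finite subsets of $M$, called \emph{admissible}, which is closed under taking subsets and for which all the sets
	\[
		\cK(n)=\{(m_1,\dotsc,m_n)\mid\text{the $m_i$ are distinct and form an admissible set}\}\subseteq M^n
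	\]
	are open. For a pointed space $Y$ let
	\[
		\cK[Y]=\Big(\coprod_{n\geq0}\cK(n)\times Y^n\Big)\Big/\sim,
	\]
	where $\sim$ permutes the pairs $(m_i,y_i)$ and deletes those with $y_i=*$. If $Y$ is a d-space, then $\cK[Y]$ has the quotient d-structure, all paths in $\cK(n)$ being directed.
\end{df}

The relation $\sim$ is closed, so this is an ordinary quotient space. Its base point is the empty configuration. The functor $\cK[-]$ preserves pointed d-maps and homotopies. For the system of all finite subsets of $M$ it is $C(M;-)$.

Given $\cK$, let $\cK^d$ be the family of finite subsets of $(0,1)^d\times M$ that meet every slice $\{t\}\times M$ in an admissible set. It is a configuration system, because points in different slices remain so after a small perturbation. For $\bc\in\cK^d(n)$ put
\[
	r(\bc)=\tfrac12\min\big(1,\ \dist(\bc,(\R^d\times M)^n\setminus\cK^d(n))\big).
\]
The function $r$ is positive, continuous and symmetric, and
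\begin{equation}\label{e:Margin}
	\text{moving each point of $\bc$ by at most $r(\bc)$ gives an element of $\cK^d(n)$.}
\end{equation}

\subsection*{Little cubes}
A little $d$--cube is a product $I^d\to I^d$ of increasing affine embeddings. Sets of little cubes with disjoint images form a configuration system $\cD_d$. The spaces $\cD_d(n)$ form the little cubes operad \cite[Section 4]{May}, in the equivalent variant in which cubes may not touch. We put $\sD_dA=\coprod_{n\geq0}\cD_d(n)\times_{\Sigma_n}A^n$, and we map $\cD_1$ to $\cD_{d+1}$ by $c\mapsto c\times\id$.

The operad $\cD_1$ acts on $\vO Y$ by inserting loops into little intervals. For a functor $\mathsf F$ with a right action of $\sD_1$ and a $\cD_1$--algebra $G$, the bar construction $B(\mathsf F,\sD_1,G)$ is the realization of the simplicial space $[q]\mapsto\mathsf F\sD_1^qG$ \cite[Section 9]{May}.

Suppose that $\cD_d$ acts by d-maps on a d-space $A$, based at the unit. Then $\cD_{d+1}$ acts on $\vO A$. Namely, cubes $c_i'\times c_i'':I\times I^d\to I\times I^d$ and loops $\alpha_i$ give the loop whose value at $t$ is the operation $(c_i'')$ applied to the points $\alpha_i((c_i')^{-1}(t))$, where $i$ runs over the indices with $t\in c_i'(I)$. For $A=\cD_d[Y]$, the inclusion $Y\to\cD_d[Y]$ induces a map of $\cD_1$--algebras on $\vO$, and hence a map of $\cD_{d+1}$--algebras
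\begin{equation}\label{e:Nat}
	B(\sD_{d+1},\sD_1,\vO Y)\to\vO\cD_d[Y].
\end{equation}

\subsection*{James construction}
For $1\leq w\leq\infty$ let $J_w(Y)$ be the d-space obtained from $\coprod_{n\leq w}Y^n$ by deleting the letters $*$, and let $J(Y)=J_\infty(Y)$. The operad $\cD_1$ acts on $J(Y)$ by multiplication. The d-space $J_w(\vS^1)$ is the quotient of $\coprod_{n\leq w}\vI^n$ in which coordinates $0$ and $1$ are deleted, so it is the realization of the skeleton $Z^{(w)}$. Let $\cC_w$ be the system of finite subsets of $(0,1)$ with at most $w$ elements.

\begin{lem}\label{l:James}
	If $Y$ is well-pointed, then the maps $\cD_1[Y]\to J(Y)$ and $\cC_w[Y]\to J_w(Y)$ that read the labels from left to right are d-equivalences.
\end{lem}
\begin{proof}
	Given a word $y_1\dotsm y_n$, lay off consecutive intervals of lengths $u(y_i)/(1+\sum_ju(y_j))$, starting at $0$. Let $\iota(y_1\dotsm y_n)\in\cD_1[Y]$ consist of the middle thirds of the non-degenerate ones, labelled by $h_1(y_i)$. Near a given point of $Y^n$, the indices with $u(y_i)<1$ at that point have label $*$ and may be omitted. Hence $\iota$ lifts locally to d-maps into spaces $\cD_1(l)\times Y^l$, and it is a d-map.

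	One composition is $J(h_1)$. The other is joined to $\cD_1[h_1]$ by moving the intervals linearly; they stay disjoint since their order is the same at both ends. The same local argument shows that this is a homotopy of d-maps. For $\cC_w$, use midpoints instead of middle thirds.
\end{proof}

\section{On the space of particles}\label{s:Particles}

Fix $d\geq1$, a configuration system $\cK$ on $M$, and a pointed space $Y$ with a map $u:Y\to I$ such that $u^{-1}(0)=\{*\}$. By \emph{a loop} we mean an element of $\Omega^d\cK[Y]$, that is, a map $I^d\to\cK[Y]$ that sends the boundary to the base point. \emph{A family} is a map $p\mapsto\alpha_p$ from a compact Hausdorff space $P$ to $\Omega^d\cK[Y]$.

\emph{A particle} of a family is a tuple $s=(p,t,m,u(y))$ such that $m$ occurs in $\alpha_p(t)$ with label $y\neq*$. Particles form a subspace $\cS\subseteq P\times I^d\times M\times(0,1]$, which is Hausdorff. We write $t(s)$, $m(s)$, $y(s)$ and $u(s)$ for the \emph{time}, \emph{position}, \emph{label} and \emph{size} of $s$. Let $\pi:\cS\to P\times I^d$ be the projection.

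\begin{lem}\label{l:Etale}
	Let $q\in P\times I^d$. For all sufficiently small $\eps>0$ there is an open neighbourhood $O$ of $q$ such that $\pi^{-1}(O)\cap\{u\geq\eps\}$ is a finite disjoint union of open subsets of $\cS$, each mapped homeomorphically onto $O$. Moreover, $y:\cS\to Y$ is continuous, $\pi$ is a local homeomorphism, and $\{u\geq\eps\}$ is compact for every $\eps>0$.
\end{lem}
\begin{proof}
	Let $m_1,\dotsc,m_n$ be the positions of the particles over $q$, let $V_i\ni m_i$ be disjoint open sets, and let $\eps$ be less than the sizes of these particles. Let $N\subseteq\cK[Y]$ consist of the configurations with no point of size $\eps$ and with exactly $n$ points of larger size, one in each $V_i$. The preimage of $N$ in every $\cK(l)\times Y^l$ is open, and the position and the label of the large point in $V_i$ are continuous on it. So $N$ is open and these functions are continuous on $N$.

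	Let $O$ be the preimage of $N$. We obtain $n$ continuous sections over $O$, whose images are the open sets $\pi^{-1}(O)\cap\{u>\eps,\ m\in V_i\}$. This proves everything but compactness, which follows by covering $P\times I^d$ with finitely many compact sets, each contained in such an $O$.
\end{proof}

We will use three consequences. The second holds for every \'etale space over a paracompact base \cite[II.3.3.1]{Godement}.
\begin{itemize}
\item[(S1)] The set on which two sections of $\pi$ agree is open and closed in their common domain.
\item[(S2)] A section over a closed subset of $P\times I^d$ extends to a neighbourhood of this subset.
\item[(S3)] Let $y':\cS\to Y$ be continuous and equal to $*$ on $\{u<\eps\}$ for some $\eps>0$. Replacing the labels $y$ by $y'$ gives a continuous map $P\times I^d\to\cK[Y]$, which lifts locally to spaces $\cK(n)\times Y^n$.
\end{itemize}
After a continuous change of labels, an old section gives a new section wherever its new label is not $*$. By (S1), all new sections arise locally in this way.

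Let $d=1$ and let $Y$ be a d-space. A loop is \emph{weakly directed} if $y\sigma$ is a d-path for every section $\sigma$ over a closed interval.

\begin{prp}\label{p:Weak}
	Every directed loop on $\cK[Y]$ is weakly directed. If $Y$ is well-pointed, then the inclusion of $\vO\cK[Y]$ into the space of weakly directed loops is a homotopy equivalence.
\end{prp}
\begin{proof}
	Consider a section $\sigma$ over an interval on which the loop lifts to a d-path $(m_i,y_i)_{i\leq n}$. The sets $\{t\mid m\sigma(t)=m_i(t)\}$ are closed, disjoint and cover the interval. Hence $y\sigma=y_i$ for some $i$, which gives the first claim. The homotopy $\cK[h_\lambda]$ preserves both spaces of loops. By (S3), $\cK[h_1]$ takes a weakly directed loop to one that lifts locally to d-paths, and such a loop is directed.
\end{proof}

Now let $T$ be any subspace of $\Omega^d\cK[Y]$, and let $\eps:T\to(0,1]$ be continuous. A function of a loop in $T$ and one of its particles will be called continuous if it is so for every family in $T$.

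\begin{lem}\label{l:Bound}
	Let $\phi$ be a positive continuous function on the particles of size $>\eps$. There is a continuous function $\rho:T\to(0,1]$ such that $\rho\leq\eps$ and $\rho(\alpha)\leq\phi(s)$ for every particle $s$ of $\alpha$ of size $\geq2\eps(\alpha)$.
\end{lem}
\begin{proof}
	Let $\psi=\max(0,2u/\eps-3)/\phi$, extended by zero to all particles. Let $\bar\psi(\alpha)$ be the maximum of $0$ and of the values of $\psi$ on the particles of $\alpha$. In a family, $\psi$ is continuous and has compact support. For $a>0$ the sets $\{\bar\psi>a\}$ and $\{\bar\psi\geq a\}$ are the images in $P$ of the open set $\{\psi>a\}$ and of the compact set $\{\psi\geq a\}$. The map $\cS\to P$ is open, so $\bar\psi$ is continuous. Put $\rho=1/\max(\bar\psi,1/\eps)$.
\end{proof}

\emph{A sheet of radius $a$} at a particle $s$ of a loop is a section that passes through $s$ and is defined on the cube $\{t\in\R^d\mid |t-t(s)|\leq a\}$. It is unique if it exists, and it lies over the interior of $I^d$. By (S2), in a family the set of pairs $(s,a)$ for which the sheet exists is open, and the sheet depends continuously on $(s,a)$.

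\begin{prp}\label{p:Radius}
	Let $v:Y\setminus\{*\}\to\R$ be continuous; regard it as a function on particles. There is a continuous function $\rho:T\to(0,1]$, $\rho\leq\eps$, with the following property. Every particle $s$ of $\alpha$ of size $\geq2\eps(\alpha)$ has a sheet of radius $\rho(\alpha)$, on which $u$, $v$ and $m$ are at distance less than $\eps(\alpha)$ from their values at $s$.
\end{prp}
\begin{proof}
	Let $u(s)>\eps$. The radii of the sheets at $s$ form an interval $[0,R)$. For $a<R$ let $\omega_s(a)$ be the sum of $a$ and of the largest distance of $(u,v,m)$ on the sheet of radius $a$ from its value at $s$. The function $\omega_s$ is continuous, strictly increasing and vanishes at $0$.

	Suppose that $\omega_s<\eps$ on $[0,R)$. Then we have a section over the open cube of radius $R$, on which $u>u(s)-\eps>0$. A small cubical neighbourhood of a boundary point meets the open cube in a connected set, so there our section agrees with one of the sections of Lemma \ref{l:Etale}. Hence it extends to the closed cube, a contradiction.

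	Thus $\phi(s)=\omega_s^{-1}(\eps)>0$ is defined. It is continuous, because $\omega_s(a)$ is continuous in $(s,a)$ on an open domain and strictly increasing in $a$. Apply Lemma \ref{l:Bound}.
\end{proof}

\section{Chains of tangles}\label{s:Tangles}

In this section $Y$ is a well-pointed d-space with data $(u,h)$, and we write $G=\vO Y$, $T=\vO\cK[Y]$.

\emph{A worldline} is the graph of a map $\mu:[a,b]\to M$, where $0\leq a<b\leq1$. The space of worldlines is $\cD_1(1)\times M^I$. \emph{A tangle} is a finite disjoint union of worldlines that meets every slice $\{t\}\times M$ in an admissible set. Let $\cW(n)$ be the space of $n$--tuples of worldlines that form a tangle, and let
\[
	\sW A=\coprod_{n\geq0}\cW(n)\times_{\Sigma_n}A^n.
\]
Restriction of worldlines to little intervals is a right action of $\sD_1$ on $\sW$. Put $B_q=\sW\sD_1^qG$ and $B=|B_\bullet|=B(\sW,\sD_1,G)$.

We say that a tangle $L$ \emph{carries} a function $\gamma:I\times M\to Y$ if $\gamma=*$ outside $L$ and $\gamma$ restricts to a directed loop at $*$ on every worldline of $L$. A point of $B_q$ is the same as a chain of tangles $L_0\supseteq\dotsm\supseteq L_q$ together with a function $\gamma$ carried by $L_q$, and hence by all $L_i$. The face maps delete a tangle and the degeneracies repeat one. A family of such points is continuous if, locally, the worldlines of every $L_i$ and the loops on the worldlines of $L_q$ vary continuously. Indeed, the worldlines of a tangle are disjoint compact sets, so the inclusions between worldlines are then locally constant. We write points of $B$ as $[L_\bullet;\gamma;\lambda]$, where $\lambda\in\Delta^q$.

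Define $e:B\to T$ by letting $e[L_\bullet;\gamma;\lambda](t)$ consist of the points $m$ with $(t,m)\in L_q$, labelled by $\gamma(t,m)$. To see that $e$ is continuous, extend all worldlines and their labels by constants. Near a given point of $B_q\times I$, only the worldlines whose domains contain the given time can have a label other than $*$. Their positions form a point of some $\cK(n)$, and this remains true nearby because $\cK(n)$ is open. Thus $e$ lifts locally to $\cK(n)\times Y^n$. This shows also that the resulting loops are directed.

The main step towards Theorem \ref{t:Main} is the following.

\begin{prp}\label{p:Eval}
	The map $e:B(\sW,\sD_1,\vO Y)\to\vO\cK[Y]$ is a homotopy equivalence.
\end{prp}

\subsection*{Construction of the inverse}
For $\alpha\in T$ let $\gamma_\alpha(t,m)$ be the label of $m$ in $\alpha(t)$, or $*$ if $m$ does not occur there. Take $\rho$ from Proposition \ref{p:Radius} for $\eps=\frac14$ and $v=0$, and put $\beta=-\log_2\rho$.

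\emph{A segment of level $k$} of $\alpha$ is a section $\sigma$ over a dyadic interval $[i2^{-k},(i+1)2^{-k}]\subseteq I$. We identify it with the worldline of $m\sigma$. A segment of a given level is determined by its first particle, so there are finitely many of each level. For $k\geq\beta(\alpha)$ we have:
\begin{itemize}
\item[($\dagger$)] a particle of size $\geq\frac12$ lies on a segment over every dyadic interval of level $k$ that contains its time.
\end{itemize}
Let $u(\sigma)$ be the largest size of a particle on $\sigma$. Define \emph{the weight} of a segment of level $k$ as
\[
	\wt(\sigma)=\min\big(2u(\sigma)-1,\ k-\beta(\alpha)\big).
\]
For $0<z<1$ let $L^z(\alpha)$ be the union of all segments of weight $>z$.

\begin{lem}\label{l:Lz}
	Let $k(z)$ be the least integer greater than $\beta(\alpha)+z$. Then $L^z(\alpha)$ is the union of the segments of level $k(z)$ with $u(\sigma)>(1+z)/2$. It is a tangle, and it carries $h_1\gamma_\alpha$.
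\end{lem}
\begin{proof}
	The segments listed have weight $>z$. Conversely, a segment of weight $>z$ has level $\geq k(z)$ and contains a particle of size $>(1+z)/2$. By ($\dagger$) and (S1), it is contained in one of the segments listed.

	Distinct segments over the same interval are disjoint, so segments of one level join into finitely many disjoint worldlines. Each slice of their union is a subset of some $\alpha(t)$, hence admissible. By ($\dagger$), every particle of size $1$ lies on $L^z(\alpha)$ and is not an end of a worldline. Therefore $h_1\gamma_\alpha=*$ outside $L^z(\alpha)$ and at the ends of its worldlines. Along a worldline, $h_1\gamma_\alpha$ is a d-path by Proposition \ref{p:Weak}.
\end{proof}

The function $z\mapsto L^z(\alpha)$ is decreasing and takes finitely many values $L'_0\supset\dotsm\supset L'_l$. Let $\lambda'_i$ be the length of the interval on which it equals $L'_i$, and put
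\[
	\Theta(\alpha)=[L'_\bullet;h_1\gamma_\alpha;\lambda']\in B.
\]

\begin{lem}\label{l:Theta}
	Let $P\to T$ be a family. Every point of $P$ has a neighbourhood that is a finite union of closed sets, on each of which $\Theta$ lifts to a continuous map into some $B_l\times\Delta^l$. The tangles of the lift at $p$ are contained in $\{\gamma_{\alpha_p}\neq*\}$. In particular, $\Theta$ is continuous.
\end{lem}
\begin{proof}
	Fix $p_0\in P$ and put $k_0=\lceil\beta(\alpha_{p_0})\rceil$. Near $p_0$ we have $k(z)\in\{k_0,k_0+1,k_0+2\}$ for all $z$. Let $A$ be the finite set of all segments of $\alpha_{p_0}$ of these three levels. By (S2), every $\sigma\in A$ extends to a continuous family of segments $\sigma_p$, where $p$ ranges over a compact neighbourhood $P'$ of $p_0$. After shrinking $P'$ we may assume that:
	\begin{itemize}
	\item[(i)] whether two of the $\sigma_p$ agree at a given multiple of $2^{-k_0-2}$ does not depend on $p$;
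	\item[(ii)] if $E$ is a dyadic interval of one of the three levels, then every particle of size $\geq\frac12$ over $P'\times E$ lies on some $\sigma_p$ with domain $E$.
	\end{itemize}
	Here (i) follows from (S1). Condition (ii) holds at $p_0$ by ($\dagger$). It holds nearby because $\{u\geq\frac12\}$ is compact and the extended sections have open images in $\pi^{-1}(P'\times E)$.

	For $F\subseteq A$ let $L_F(p)=\bigcup_{\sigma\in F}\sigma_p$. Cutting all segments into pieces of level $k_0+2$, we see from (i) that this is a continuous family of tangles. By (ii) and Lemma \ref{l:Lz},
	\[
		L^z(\alpha_p)=L_{F(z,p)}(p),\qquad\text{where}\quad F(z,p)=\{\sigma\in A\mid\wt(\sigma_p)>z\}.
	\]
	The weights are continuous in $p$, and so is the length $\lambda_F(p)$ of the interval $\{z\in(0,1)\mid F(z,p)=F\}$.

	The tangle $L_F(p)$ fails to carry $h_1\gamma_{\alpha_p}$ exactly when some particle with $h_1y\neq*$ lies outside it or is one of its ends. Both conditions are open in $p$, since $\cS\to P$ is open and the ends vary continuously. Thus $L_F(p)$ carries $h_1\gamma_{\alpha_p}$ for a closed set of parameters.

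	For a chain $F_0\supset\dotsm\supset F_l$, consider the closure of the set of those $p\in P'$ for which $\lambda_F(p)>0$ holds exactly for the members of the chain. These finitely many closed sets cover $P'$. On such a set all the $L_{F_i}(p)$ carry $h_1\gamma_{\alpha_p}$, and $\sum_i\lambda_{F_i}(p)=1$. The required lift is $p\mapsto(L_{F_\bullet}(p);h_1\gamma_{\alpha_p};\lambda_{F_\bullet}(p))$.
\end{proof}

\begin{proof}[Proof of \ref{p:Eval}]
	We have $e\Theta(\alpha)=\cK[h_1]\circ\alpha$, so $e\Theta$ is homotopic to the identity.

	Let $b=[L_\bullet;\gamma;\lambda]$ and $\alpha=e(b)$. Then $\gamma_\alpha=\gamma$, so the tangles $L'_i$ of $\Theta(\alpha)$ are contained in $\{\gamma\neq*\}\subseteq L_q$. Hence we can define
	\[
		H_\tau(b)=\big[L_0\supseteq\dotsm\supseteq L_q\supseteq L'_0\supseteq\dotsm\supseteq L'_l;\ h_1\gamma;\ ((1-\tau)\lambda,\tau\lambda')\big].
	\]
	Since $\alpha$ depends only on $\gamma$, this formula respects faces and degeneracies. It is continuous on each $B_q\times\Delta^q\times I$ by Lemma \ref{l:Theta}. We have $H_1=\Theta e$, while $H_0$ is the map $\gamma\mapsto h_1\gamma$, which the homotopy $h$ joins to the identity.
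\end{proof}

\subsection*{Straight tangles}
Let $\cW_0(n)\subseteq\cW(n)$ consist of the \emph{straight} tangles, those in which all the maps $\mu$ are constant, and let $\sW_0\subseteq\sW$ be the corresponding functor. If $\cK=\cD_d$, then $\cW_0(n)=\cD_{d+1}(n)$ and $\sW_0=\sD_{d+1}$, compatibly with the right actions of $\sD_1$.

\begin{prp}\label{p:Straight}
	The inclusion $B(\sW_0,\sD_1,G)\to B(\sW,\sD_1,G)$ is a homotopy equivalence.
\end{prp}
\begin{proof}
	Evaluating every worldline at the middle of its domain gives a map $\cW(n)\to\cK^1(n)$, $L\mapsto\bc=(t_i,m_i)_i$. Let $\rad(L)$ be the largest distance from a point of a worldline to its midpoint. By (\ref{e:Margin}), every tuple of worldlines with midpoints $\bc$ and $\rad\leq r(\bc)$ is a tangle. In particular, the straight worldlines over $[t_i-r(\bc),t_i+r(\bc)]$ define a section of the midpoint map.

	For $0<a\leq1$ let $aL$ be the restriction of $L$ to the domains shrunk by the factor $a$ about their middles. The equation $a+\rad(aL)=r(\bc)$ has a unique solution $a$, which is continuous in $L$. Deform $L$ to $aL$. Then replace $\mu_i(t)$ by $\mu_i(t_i+\lambda(t-t_i))$, with $\lambda$ going from $1$ to $0$. Finally, enlarge the domains to radius $r(\bc)$. This equivariant deformation ends in the section and preserves $\cW_0(n)$. Hence both $\cW_0(n)$ and $\cW(n)$ map to $\cK^1(n)$ by $\Sigma_n$--homotopy equivalences, and our inclusion is a homotopy equivalence in each simplicial degree.

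	The unit $A\to\sD_1A$ is a closed cofibration for every space $A$. The functors $\sD_1$, $\sW_0$ and $\sW$ preserve closed cofibrations, because the $n$--th power of an NDR-pair is a $\Sigma_n$--equivariant NDR-pair. So all degeneracies are closed cofibrations. A degreewise homotopy equivalence of such simplicial spaces induces a homotopy equivalence of realizations \cite[Proposition A.1]{SegalCat}.
\end{proof}

\section{Directed approximation theorem}\label{s:Approx}

In this section $X$ is a well-pointed d-space with data $(v,h)$. We write $S^d=\R^d\cup\{\infty\}$ and identify it with $I^d/\partial I^d$ by means of an increasing homeomorphism $(0,1)\cong\R$. Let $Y=S^d\wedge X$, and put
\[
	u(f,x)=\min(1/|f|,\ v(x)).
\]
The label of a particle now has two components, $f\in\R^d$ and $x\in X\setminus\{*\}$. Define a homotopy of pointed maps $\kappa_\lambda:S^d\to S^d$ by
\[
	\kappa_\lambda(z)_i=\frac{z_i}{1-\lambda|z_i|}\quad\text{if $\lambda|z|<1$,}
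	\qquad
	\kappa_\lambda(z)=\infty\quad\text{otherwise.}
\]
Then $\kappa_0=\id$, and $\kappa=\kappa_1$ collapses the complement of $(-1,1)^d$.

Following Mor\'e and Rheinboldt \cite{MoRh}, we call a map $f$ from a subset of $\R^d$ to $\R^d$ \emph{a $P_0$--map} if for all $t\neq t'$ there is an index $i$ such that
\[
	t_i\neq t'_i\qquad\text{and}\qquad(f_i(t)-f_i(t'))(t_i-t'_i)\geq0.
\]
This property is preserved by composing with $\kappa_\lambda$, on the set where the result is finite. It is also preserved by passing to $t\mapsto af(t)+bt+z$, where $a,b\geq0$ and $z\in\R^d$; the latter map is injective if $b>0$.

\begin{df}\label{d:Dir}
	A loop $\alpha\in\Omega^d\cK[S^d\wedge X]$ is \emph{directed} if every particle has a sheet $\sigma$ of positive radius such that $f\sigma$ is a $P_0$--map and $x\sigma$ is a d-map from a directed cube to $X$. The space of such loops is denoted by $\vO^d\cK[S^d\wedge X]$.
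\end{df}

Thus $\vO^dS^d$ consists of the pointed self-maps of $S^d$ that are locally $P_0$--maps wherever they are finite. It would not be appropriate to take d-maps $\vI^d/\partial I^d\to\vI^d/\partial I^d$ instead, since for $d\geq2$ these include transpositions of coordinates, which have degree $-1$.

If $d=1$, then $\vSig X$ is well-pointed, with data $(u,\kappa_\lambda\wedge h_\lambda)$, and Definition \ref{d:Dir} describes the weakly directed loops. By Proposition \ref{p:Weak}, the inclusion is a homotopy equivalence
\begin{equation}\label{e:OneFold}
	\vO\cK[\vSig X]\simeq\vO^1\cK[S^1\wedge X].
\end{equation}

The rest of this section proves the following.

\begin{prp}\label{p:Approx}
	For every configuration system $\cK$ and every $d\geq1$ there is a homotopy equivalence
	\[
		\Phi:\vO^d\cK[S^d\wedge X]\to\cK^d[X].
	\]
\end{prp}

\subsection*{Centres}
We begin with a variant of the univalence theorem of Gale and Nikaid\^o \cite{GN}.

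\begin{lem}\label{l:Inj}
	If $\sigma:Q\to\cS$ is any sheet of a directed loop and $b>0$, then $t\mapsto f\sigma(t)+bt$ is injective on $Q$.
\end{lem}
\begin{proof}
	The map $f\sigma$ is locally a $P_0$--map. Let $\varrho:\R^d\to Q$ be the product of the increasing retractions of $\R$ onto the edges of $Q$. Then $f\sigma\varrho$ is also locally a $P_0$--map. Indeed, if $\varrho(t)\neq\varrho(t')$, then an index suitable for these points is suitable for $t,t'$; otherwise any index with $t_i\neq t_i'$ will do. So $f\sigma\varrho+b\cdot\id:\R^d\to\R^d$ is locally injective, hence a local homeomorphism by invariance of domain. It is proper, as $f\sigma\varrho$ is bounded. Therefore it is a covering of $\R^d$, and thus a homeomorphism.
\end{proof}

Put $g(s)=f(s)+t(s)$. \emph{A centre} of a directed loop is a particle $c$ with $g(c)=0$. For a centre we have $|f(c)|<1$, so its size is $v(x(c))$.

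\begin{lem}\label{l:Centres}
	In a family of directed loops, the centres form a closed subset of $\cS$ that maps to $P$ by a local homeomorphism. Let $a>0$ and $p_0\in P$. Then $\alpha_{p_0}$ has finitely many centres of size $\geq a$, and for $p$ near $p_0$ every centre of $\alpha_p$ of size $\geq a$ is the continuation of one of them.
\end{lem}
\begin{proof}
	Extend a small sheet at a centre of $\alpha_{p_0}$ to a section over $P'\times Q$. By Lemma \ref{l:Inj}, $g$ is injective on each $\{p\}\times Q$, so there is at most one centre there. For $p=p_0$ the map $g$ has degree $\pm1$ at $0$. Hence for $p$ near $p_0$ there is a centre over the interior of $Q$. It is continuous in $p$, since its graph is closed and $Q$ is compact. The remaining claims follow from the compactness of $\{g=0,\ u\geq a\}$.
\end{proof}

Let $\Phi(\alpha)\in\cK^d[X]$ consist of the points $(t(c),m(c))$ with labels $h_1x(c)$, where $c$ runs over the centres of $\alpha$. Only centres of size $1$ can have a label other than $*$. So $\Phi$ is well defined and continuous by Lemma \ref{l:Centres}.

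To define an inverse, represent $\xi\in\cK^d[X]$ by points $(t_i,m_i)$ with labels $x_i$, $1\leq i\leq n$. For $\emptyset\neq F\subseteq\{1,\dotsc,n\}$ let $\bc_F=(t_i,m_i)_{i\in F}$, and put
\[
	\frac1{\delta(\xi)}=\max\Big(8,\ \max_F\frac{\min_{i\in F}v(x_i)}{r(\bc_F)}\Big).
\]
This defines a continuous function $\delta:\cK^d[X]\to(0,\frac18]$. Call a point of $\xi$ \emph{essential} if $v(x_i)=1$. By (\ref{e:Margin}),
\begin{equation}\label{e:Ess}
	\text{the essential points remain distinct and admissible when moved by at most $\delta(\xi)$.}
\end{equation}
Let $\Psi(\xi)(t)$ consist of the points $m_i$ with labels
\[
	\Big(\kappa\Big(\frac{t-t_i}{\delta(\xi)}\Big),\ h_1x_i\Big).
\]
Near a given representative of $\xi$ and a given $t$, the only points that can contribute are those which are essential and satisfy $|t-t_i|\leq\delta(\xi)$ there. By (\ref{e:Ess}) their positions form a point of some $\cK(l)$, and this remains true nearby. So $\Psi$ is well defined and continuous. The loops $\Psi(\xi)$ are clearly directed.

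\begin{lem}\label{l:PhiPsi}
	The composition $\Phi\Psi$ is homotopic to the identity.
\end{lem}
\begin{proof}
	The configuration $\Phi\Psi(\xi)$ consists of the points $(t'_i,m_i)$ with labels $h_1h_1x_i$, where $t'_i$ is the unique zero of $\kappa((t-t_i)/\delta(\xi))+t$. We have $|t'_i-t_i|<\delta(\xi)$. By (\ref{e:Ess}) we can slide $t_i'$ linearly to $t_i$. This joins $\Phi\Psi$ to $\cK^d[h_1h_1]$, which is homotopic to the identity.
\end{proof}

\subsection*{Concentrating a loop at its centres}
Apply Proposition \ref{p:Radius} to $\eps=\delta\circ\Phi\leq\frac18$ and to the function $v=v(x)$. Every particle $s$ of size $\geq\frac14$ then has a sheet $\sigma_s$ of radius $\rho\leq\eps$, on which $u$, $v$ and $m$ differ by less than $\eps$ from their values at $s$. For $\lambda\in I$ put
\[
	g_{s,\lambda}(t)=(1-\lambda)\big(g\sigma_s(t)-g(s)\big)+\lambda\big(t-t(s)\big).
\]
Up to a constant, this is $(1-\lambda)f\sigma_s(t)+t$. So it is locally a $P_0$--map, and it is injective by Lemma \ref{l:Inj}. It vanishes at $t(s)$. Hence
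\[
	\phi(s)=\tfrac12\min\{|g_{s,\lambda}(t)|\mid\lambda\in I,\ |t-t(s)|=\rho\}
\]
is a positive continuous function. Lemma \ref{l:Bound}, applied with the constant $\frac14$, gives a continuous function $\eta$ on the space of directed loops such that $0<\eta\leq\rho/2$ (after decreasing it if necessary) and
\begin{equation}\label{e:Eta}
	|g_{s,\lambda}(t)|\geq2\eta\qquad\text{whenever $u(s)\geq\tfrac12$ and $|t-t(s)|=\rho$.}
\end{equation}
Call a centre \emph{big} if its size is at least $\frac78$.

\begin{lem}\label{l:Sheets}
	{\ }
	\begin{itemize}
	\item[(a)] The sheets $\sigma_c$ at distinct centres of size $\geq\frac12$ are disjoint.
	\item[(b)] Every particle $s$ with $v(x(s))=1$ and $|g(s)|\leq\eta$ lies on the sheet at a big centre.
	\end{itemize}
\end{lem}
\begin{proof}
	If $s$ and $s'$ have size $\geq\frac14$ and $s'$ lies on $\sigma_s$, then $s$ lies on $\sigma_{s'}$. This follows from (S1), since the intersection of two cubes is connected.

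	(a) A particle $s$ on two such sheets has size $>\frac38$. Then $\sigma_s$ contains two centres, contrary to Lemma \ref{l:Inj}.

	(b) We have $|f(s)|\leq2$, so $u(s)\geq\frac12$. By (\ref{e:Eta}), the open ball of radius $2\eta$ about $g(s)$ misses the image of the boundary of the cube under the embedding $g\sigma_s$. The image of the interior is open and contains $g(s)$, so it contains the whole ball, and in particular $0$. Thus $\sigma_s$ contains a centre $c$. We have $v(x(c))>\frac78$, and $s$ lies on $\sigma_c$.
\end{proof}

\begin{proof}[Proof of \ref{p:Approx}]
	By Lemma \ref{l:PhiPsi}, it remains to deform $\alpha$ into $\Psi\Phi(\alpha)$ through directed loops, continuously in $\alpha$. Write $\bar x=h_1h_1x$; note that $\bar x=*$ unless $v(x)=1$. Throughout, particles and sheets are those of the original loop $\alpha$. For a centre $c$ we write $t_c=t(c)$.

	\emph{Step 1.} Compose $\alpha$ with $\cK[\kappa_\lambda\wedge h_\lambda h_\lambda]$. The labels become $(\kappa(f),\bar x)$.

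	\emph{Step 2.} Use the labels $(\kappa(f+\lambda t),\bar x)$, with $\lambda$ going from $0$ to $1$, and then $(\kappa(g/\lambda),\bar x)$, with $\lambda$ going from $1$ to $\eta$. These equal $*$ on $\{u<\frac12\}$. So the deformation is continuous by (S3), applied with the parameter space $P\times I$.

	\emph{Step 3.} By Lemma \ref{l:Sheets}, all labels other than $*$ now lie on the disjoint sheets at the big centres. Give the particle $\sigma_c(t)$ on such a sheet the label
	\[
		\big(\kappa(g_{c,\lambda}(t)/\eta),\ \bar x\sigma_c(t)\big),
	\]
	with $\lambda$ going from $0$ to $1$, and give all other particles the label $*$. By (\ref{e:Eta}), the formula yields $*$ on the boundary of the sheet. For a centre of size between $\frac12$ and $\frac78$ it yields $*$ on the whole sheet, because $v<1$ there. So, near a parameter $p_0$ of a family, we may use the formula on the sheets at all continuations of the big centres of $\alpha_{p_0}$ (Lemma \ref{l:Centres}). It follows that the new labels are continuous on $\cS\times I$. They equal $*$ on $\{u<\frac12\}$, and (S3) applies. At the end, the sphere coordinate is $\kappa((t-t_c)/\eta)$.

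	\emph{Step 4.} Replace $\bar x\sigma_c(t)$ by $\bar x\sigma_c(t_c+\lambda(t-t_c))$, with $\lambda$ going from $1$ to $0$. Continuity follows as in Step 3. Now only the centres with $\bar x(c)\neq*$ contribute, and these give essential points of $\Phi(\alpha)$.

	\emph{Step 5.} For the centres that give essential points, replace the position $m\sigma_c(t)$ by $m\sigma_c(t_c+\lambda(t-t_c))$, with $\lambda$ going from $1$ to $0$. Then increase $\eta$ linearly to $\eps=\delta(\Phi(\alpha))$. During this step the times and the positions belonging to $c$ stay within $\eps$ of $(t_c,m(c))$. By (\ref{e:Ess}) the configurations are admissible, and continuity follows as for $\Psi$. The resulting loop is $\Psi\Phi(\alpha)$.

	At every stage the sphere coordinate is locally obtained from $f$ by the operations listed before Definition \ref{d:Dir}. The $X$--coordinate is obtained from $x$ by composing with d-maps on either side. Hence all the loops are directed.
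\end{proof}

\section{Applications}

\subsection*{James constructions on precubical sets}
Let $K$ be a precubical set with a base vertex $\bO=\bI$. Define a precubical set $JK$ whose $n$--cubes are the words of total dimension $n$ in the cubes of $K$ other than the base vertex. A face map acts on the letter that contains the given coordinate, and deletes this letter if it becomes the base vertex. Thus $JK$ models any number of copies of the process $K$, running in parallel and arranged in a row. Realization preserves colimits and takes tensor products to products, so $|JK|=J(|K|)$. If $K$ has one vertex, one edge and no other cubes, then $JK=Z$.

\begin{cor}\label{c:Free}
	The execution space $\vP(JK)_\bO^\bI$ is homotopy equivalent to the free $E_2$--algebra on $\vP(K)_\bO^\bI$. The maps of algebras
	\[
		\sD_2(\pt)\to\vP(Z)_\bO^\bI,\qquad\sD_{d+1}(\pt)\to\vO\cD_d[\vS^1]
	\]
	that send the generator to the fundamental loop of $\vS^1$ are homotopy equivalences.
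\end{cor}
\begin{proof}
	The first claim follows from Theorem \ref{t:Main} and Example \ref{x:WP}. Directed loops of degree $n$ on $\vS^1$ correspond to increasing surjections $I\to[0,n]$, which form a convex set. The space $\cD_1(n)/\Sigma_n$ is convex as well. So the map of algebras $\sD_1(\pt)\to\vO\vS^1$ is a homotopy equivalence. As in the proof of Proposition \ref{p:Straight}, it induces a homotopy equivalence of bar constructions. Finally, $\sD_{d+1}(\pt)\to B(\sD_{d+1},\sD_1,\sD_1(\pt))$ is a homotopy equivalence by the extra degeneracy argument \cite[Section 9]{May}.
\end{proof}

\subsection*{Directed self-maps of spheres}
In \cite[Section 6]{PZ}, the James map $J(S^1)\to\Omega S^2$ is used to define a map $\vP(Z)_\bO^\bI\to\Omega^2S^2$. The authors expect configurations to be self-maps of $S^2$ that are directed in some sense, and leave open what this sense is. We show that Definition \ref{d:Dir} provides one.

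We represent the James map by $a\circ\iota$, where $\iota$ is taken from Lemma \ref{l:James}, and $a:\cD_1[S^1]\to\Omega(S^1\wedge S^1)$ is given on a little interval $c$ with label $y$ by $t\mapsto(y,c^{-1}(t))$. Let $a_d:\sD_d(\pt)\to\Omega^dS^d$ be the map of May and Segal, which maps each little cube onto $I^d/\partial I^d$ by its inverse. It is a group completion \cite{Segal}.

\begin{cor}
	The map $a_d$ is a homotopy equivalence onto $\vO^dS^d$. The James map induces a homotopy equivalence
	\[
		\vP(Z)_\bO^\bI\xrightarrow{\ \simeq\ }\vO^2S^2\subseteq\Omega^2S^2,
	\]
	and the inclusion $\vP(Z)_\bO^\bI\subseteq\Omega|Z|$ is a group completion.
\end{cor}
\begin{proof}
	The values of $a_d$ are directed, and $\Phi a_d$ selects one interior point in each little cube. Moving these points linearly to the middles of the cubes, we obtain the standard homotopy equivalence $\cD_d(n)/\Sigma_n\to\UConf(n,(0,1)^d)$. Now Proposition \ref{p:Approx} gives the first claim.

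	Let $\alpha\in\vO\cD_1[\vS^1]$, and consider the map $(t_1,t_2)\mapsto a(\alpha(t_1))(t_2)$ near a point where it is finite. Its first coordinate is an increasing function of $t_1$ alone, and its second coordinate is increasing in $t_2$. So it is a $P_0$--map there: use the index $1$ if $t_1\neq t_1'$, and the index $2$ otherwise. We obtain maps
	\[
		\sD_2(\pt)\longrightarrow\vO\cD_1[\vS^1]\xrightarrow{\ \Omega a\ }\vO^2S^2
	\]
	whose composition is $a_2$. The first is a homotopy equivalence by Corollary \ref{c:Free}, hence so is the second. Since $\iota$ is a d-equivalence, this proves the second claim. As the James map is a weak equivalence \cite{James}, it also identifies the inclusion $\vP(Z)_\bO^\bI\subseteq\Omega|Z|$ with $a_2$, compatibly with concatenation.
\end{proof}

\subsection*{Skeleta of the final precubical set}
The skeleton $Z^{(w)}$ is final among precubical sets of dimension at most $w$, which model programs that run on $w$ processors. Let $U(n,w)$ be the space of ordered configurations of $n$ points in the plane with at most $w$ points on each vertical line. Alpert, Kahle and MacPherson \cite[Section 3]{AKM} showed that it is homotopy equivalent to the space of $n$ labelled disks of unit diameter in a strip of width $w$.

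\begin{cor}
	For every $w\geq1$ we have $\vP(Z^{(w)})_\bO^\bI\simeq\coprod_{n\geq0}U(n,w)/\Sigma_n$.
\end{cor}
\begin{proof}
	By Lemma \ref{l:James}, (\ref{e:OneFold}) and Proposition \ref{p:Approx}, $\vO J_w(\vS^1)\simeq\vO\cC_w[\vS^1]\simeq\cC_w^1[S^0]$. The last space is homeomorphic to the right-hand side.
\end{proof}

\subsection*{Directed suspensions}
The next statement covers, for well-pointed d-spaces, the disconnected case left aside in \cite{WZ}.

\begin{cor}
	For every well-pointed d-space $X$ we have $\vO\vSig X\simeq J(X)$ and $\vO J(\vSig X)\simeq C(\R^2;X)$.
\end{cor}
\begin{proof}
	Apply Theorem \ref{t:Approx} with $d=1$ to $M=\pt$ and to $M=(0,1)$, and use (\ref{e:OneFold}) and Lemma \ref{l:James}.
\end{proof}

\subsection*{Arbitrary pointed d-spaces}
For any pointed d-space $Y$, let $Y'$ be obtained by gluing the end $1$ of an interval $I$, in which all paths are directed, to the base point. The end $0$ is the base point of $Y'$.

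\begin{cor}\label{c:Whisker}
	For every pointed d-space $Y$ and every $d\geq1$ we have
	\[
		\vO J(Y')\simeq B(\sD_2,\sD_1,\vO Y),\qquad\vO\cD_d[Y']\simeq B(\sD_{d+1},\sD_1,\vO Y).
	\]
\end{cor}
\begin{proof}
	Shrinking $[0,\frac12]$ to $0$ inside the whisker shows that $Y'$ is well-pointed. By Theorem \ref{t:Main}, it suffices to show that the map of $\cD_1$--algebras $\vO Y'\to\vO Y$ that collapses the whisker is a homotopy equivalence. An inverse is the conjugation by the whisker. One composition is a reparametrization. To join the other to a reparametrization, push $[0,\lambda]$ to the point $\lambda$, conjugate the resulting loop by the path from $0$ to $\lambda$, and let $\lambda$ go from $1$ to $0$.
\end{proof}

\end{document}
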